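\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={150mm,240mm},centering]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\oX}{\overline X}
\newcommand{\tX}{\widetilde X}
\newcommand{\ep}{\varepsilon}
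\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Pluriharmonic maps for arbitrary representations]{Pluriharmonic maps to Euclidean buildings for arbitrary representations of quasi-compact K\"ahler groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Zariski open subset of a compact K\"ahler manifold, and let $\Delta$ be a complete Euclidean building, not necessarily locally finite. We prove that \emph{every} isometric action of $\pi_1(X)$ on $\Delta$ admits an equivariant pluriharmonic map with logarithmic energy growth. Outside a proper Zariski closed subset, such a map is regular and is locally unique up to translation. The theorem of Deng and Mese is the case of a Zariski dense representation, a local field and a quasi-projective variety. The same method yields tame pure imaginary pluriharmonic metrics on semisimple complex local systems over $X$.
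\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The work of Siu \cite{Siu80}, Sampson \cite{Sam86} and Corlette \cite{Cor88} attaches holomorphic data to a reductive representation of the fundamental group of a compact K\"ahler manifold, by means of an equivariant pluriharmonic map to a symmetric space. Gromov and Schoen \cite{GS92} did the same over $p$-adic fields, with a Bruhat--Tits building as target. On an open manifold, the monodromy at infinity can force all equivariant maps to have infinite energy. Following a program of Jost and Zuo \cite{JZ97}, this case was treated for quasi-projective varieties by Mochizuki \cite{Moc07} over $\bC$, and in \cite{DaM21,BDDM22,DeM24} over non-archimedean local fields. Those proofs pass from surfaces to higher dimensions through ample hypersurfaces, and they assume that the representation is reductive. In this paper we give a direct construction in every dimension, and we show that for buildings no assumption on the representation is needed.

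\subsection{Main results}
A \emph{quasi-compact K\"ahler manifold} is a non-empty Zariski open subset $X$ of a connected compact K\"ahler manifold $\oX$. Euclidean buildings are taken in the sense of Kleiner and Leeb \cite{KL97}. They are complete metric spaces, and they may be non-discrete, fail to be locally compact, or have a Euclidean factor. Our first result is the existence theorem.

\begin{thmx}\label{main:existence}
Let $X$ be a quasi-compact K\"ahler manifold with universal cover $\pi_X:\tX\to X$. Let $\Delta$ be a Euclidean building and let $\varrho:\pi_1(X)\to\Isom(\Delta)$ be any homomorphism.
\begin{enumerate}
\item There is a $\varrho$-equivariant pluriharmonic map $u:\tX\to\Delta$ with logarithmic energy growth. It can be chosen with values in any given non-empty closed convex $\varrho$-invariant subset of $\Delta$.
\end{enumerate}
Every such map $u$ has the following properties.
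\begin{enumerate}[resume]
\item It is harmonic for every K\"ahler metric on $\tX$.
\item Let $f:X'\to X$ be a holomorphic map of quasi-compact K\"ahler manifolds that extends meromorphically to the compactifications, and let $\tilde f$ be a lift to the universal covers. Then $u\circ\tilde f$ is pluriharmonic with logarithmic energy growth.
\item There is a proper closed analytic subset $\Xi\subset\oX$ such that the singular set of $u$ lies in $\pi_X^{-1}(X\cap\Xi)$.
\end{enumerate}
\end{thmx}

Deng and Mese \cite[Theorem A]{DeM24} proved this, apart from the sentence on convex subsets, under three hypotheses: $X$ is quasi-projective, $\Delta$ is the enlarged building of a reductive group $G$ over a local field $K$, and $\varrho$ has Zariski dense image in $G(K)$. Theorem \ref{main:existence} removes all three. Their theorem builds on the case of semisimple $G$ in \cite{BDDM22}, and (iv) goes back to Eyssidieux \cite{Eys04} for compact $X$. Semisimple local systems with quasi-unipotent local monodromy are treated in \cite[Theorem 10.26]{BBT24}, and harmonic maps from quasi-compact K\"ahler surfaces in \cite{DaM24}. For general Euclidean buildings, Breiner, Dees and Mese \cite{BDM24} proved the regularity theorem on which we rely. Their existence statement \cite[Theorem 1.3]{BDM24} assumes that there is an equivariant map of finite energy, which fails when a local monodromy has positive translation length.

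The absence of any condition on $\varrho$ is special to buildings: over $\bC$, a harmonic metric on a compact manifold forces semisimplicity \cite{Cor88}. The K\"ahler condition cannot be dropped. The Hopf surface $(\bC^2\setminus\{0\})/\langle z\mapsto2z\rangle$ is a counterexample with $\Delta=\bR$, since a pluriharmonic function on $\bC^2\setminus\{0\}$ extends over $0$ and so cannot satisfy $u(2z)=u(z)+1$.

We turn to unicity.

\begin{thmx}\label{main:unicity}
In the setting of Theorem \ref{main:existence}, let $u_0,u_1$ be $\varrho$-equivariant pluriharmonic maps with logarithmic energy growth. Then $d(u_0,u_1)$ is constant. Moreover, outside the preimage of a proper closed analytic subset of $\oX$, every point of $\tX$ has a neighborhood $\Omega$ such that:
\begin{enumerate}
\item $u_0(\Omega)$ and $u_1(\Omega)$ lie in a convex set $Q\subset\Delta$ that is isometric to a convex subset of a Euclidean space;
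\item in $Q$, the difference $u_1-u_0$ is a constant vector on $\Omega$.
\end{enumerate}
If $\Delta$ is the enlarged Bruhat--Tits building of a reductive group over a discretely valued field, then $Q$ lies in an apartment.
\end{thmx}

For quasi-projective $X$ and local fields, \cite[Theorem B]{DeM24} gives this conclusion at almost every point.

Finally, our construction needs only small changes when the target is a symmetric space.

\begin{thmx}\label{main:complex}
Every semisimple complex local system on a quasi-compact K\"ahler manifold carries a pluriharmonic metric that is tame and pure imaginary.
\end{thmx}

Mochizuki \cite{Moc07} proved this for quasi-projective varieties and for K\"ahler surfaces, after the sketch in \cite{JZ97}. Starting instead from parabolic Higgs sheaves, Jiang and Li \cite{JL26} have recently constructed pluriharmonic metrics on compact K\"ahler pairs.

The proof of Theorem \ref{main:existence} begins as in \cite{JZ97,Moc07,DaM21}: we take a metric of Poincar\'e type, build a model map, and solve Dirichlet problems on an exhaustion. We then control a nonnegative quantity, the \emph{excess} of a map over the model, near all strata of the boundary at once. Finite excess makes the boundary term in the Siu--Sampson formula vanish in every dimension. For surfaces, such a cancellation was discovered by Mochizuki and adapted to singular targets in \cite{DaM21}. A theorem of Caprace and Lytchak \cite{CL10} replaces local compactness. If $\varrho$ fixes a point at infinity, we solve the problem in a building of smaller dimension and push the solution towards that point until it becomes $\varrho$-equivariant. This takes finite time, because asymptotic rays in a building become parallel in finite time.

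Theorem \ref{main:existence} covers Bruhat--Tits buildings over discretely valued fields, and those of split groups over spherically complete fields \cite[\S7.5]{BT72}. For a split group over an arbitrary real-valued field, the building need not be complete, but it is an invariant convex subset of the building over a spherical completion. Part (i) then gives a map to its metric completion. We do not prove that the map can be taken in the incomplete building itself; for constant maps this is a theorem of Struyve \cite{Str11}.

\subsection{Notation and Convention}
\begin{enumerate}[label=(\alph*)]
\item We put $n=\dim X$ and $\Gamma=\pi_1(X)$, and we write $\gamma y$ for $\varrho(\gamma)y$. After blowing up $\oX$ outside $X$, which does not affect our statements, $\Sigma=\oX\setminus X=\sum_j\Sigma_j$ is a simple normal crossing divisor, possibly empty.
\item For $x\in\oX$ let $I(x)=\{j: x\in\Sigma_j\}$. An \emph{admissible chart} at $x$ is a unit polydisk $U$ centered at $x$, with coordinates defined near $\overline U$, such that $\overline U$ meets $\Sigma_j$ only for $j\in I(x)$, and there $\Sigma_j=\{z_j=0\}$. We put $U^*=U\setminus\Sigma$ and $\theta_j=\arg z_j$.
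\item Equivariant maps are viewed as sections of the flat bundle $\tX\times_\varrho\Delta\to X$. Over $U^*$, a section is a map from the universal cover of $U^*$ to $\Delta$ that intertwines $\theta_j\mapsto\theta_j+2\pi$ with the local monodromy $g_j$, for $j\in I(x)$. The $g_j$ commute. When charts are compared, their lifts are chosen compatibly.
\item We put $d^c=\sqrt{-1}(\bar\partial-\partial)$, so that $d^c\log|z|=d\arg z$. For forms with values in a Euclidean space, $\langle\alpha\wedge\beta\rangle=\sum_a\alpha^a\wedge\beta^a$ in an orthonormal basis.
\item $\bD$ is the unit disk, $\bD^*=\bD\setminus\{0\}$, and $\bD_{r,s}=\{r<|z|<s\}$. The constant $C$ may change from line to line.
\end{enumerate}

\section{Technical preliminary}

\subsection{NPC spaces and Euclidean buildings}
An NPC space is a complete CAT(0) space; see \cite{BH99}. For an isometry $g$, let $\Min(g)$ be the set where $d(y,gy)$ attains its infimum, the \emph{translation length}. We call $g$ \emph{semisimple} if $\Min(g)\neq\emptyset$.

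Let $\Delta$ be a Euclidean building of dimension $N$. Its apartments are its convex subsets isometric to $\bR^N$. We use the following facts.
\begin{enumerate}[label=(B\arabic*),leftmargin=3em]
\item Every ray lies in an apartment. For $\xi,\xi'\in\partial\Delta$, the angle $\angle_y(\xi,\xi')$ takes finitely many values as $y$ varies. The union of the lines parallel to a given line is a closed convex set $\bR\times Y$, where $Y$ is a Euclidean building of dimension $N-1$ \cite[\S\S4.1, 4.2, 4.8]{KL97}.
\item Every isometry of $\Delta$ is semisimple \cite[\S4]{Par00}.
\item If a decreasing sequence of non-empty closed convex sets $\cC_i\subset\Delta$ has empty intersection, then $\bigcap_i\partial\cC_i\neq\emptyset$ \cite[Theorem 1.1]{CL10}. Here $\partial$ is the boundary at infinity.
\item For an apartment $A$, let $\Phi(A)$ be the set of unit linear forms on its direction space whose kernel is parallel to the boundary of a half-space of the form $A\cap A'$, with $A'$ an apartment. This set is finite. For any apartments $A,A'$, some isometry $A\to A'$ fixes $A\cap A'$ and matches $\Phi(A)$ with $\Phi(A')$. If $\Phi(A)$ does not span, then $\Delta$ is the product of a line and a Euclidean building. These statements express the reduction to a structure that is thick at infinity \cite[\S\S3.7, 4.3, 4.9]{KL97}.
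\end{enumerate}

We need the flat torus theorem for actions that need not be proper.

\begin{lem}\label{lem:torus}
Let $(g_j)_{j\in I}$ be finitely many commuting semisimple isometries of an NPC space. Then $M_I=\bigcap_j\Min(g_j)$ is non-empty and splits as $Y_I\times E_I$, with $E_I$ Euclidean, in such a way that
\[
g_j(y,e)=(y,e+2\pi\nu_j)
\]
for vectors $\nu_j$ spanning $E_I$. An isometry commuting with all $g_j$ acts on $M_I$ by an isometry of $Y_I$ and a translation of $E_I$. If $J\subset I$, then $E_I=E'\times E_J$ and $Y_I\times E'\subset Y_J$, compatibly with the inclusion $M_I\subset M_J$.
\end{lem}

\begin{proof}
We argue by induction on $|I|$. For $I=\emptyset$ we take $E_I=0$. Given the splitting for $I$, the flats $\{y\}\times E_I$ are the convex hulls of the orbits in $M_I$, so the splitting is canonical. A commuting isometry $g$ permutes these flats and is thus a product $(g',g'')$ on $M_I$ \cite[I.5.3]{BH99}. As $g''$ commutes with a spanning set of translations, it is a translation.

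If $g$ is semisimple, so is $g'$, and $\Min(g)\cap M_I=\Min(g')\times E_I$ \cite[II.6.2, II.6.9]{BH99}. Either $g'$ fixes $\Min(g')$ pointwise, or $\Min(g')=Y'\times\bR$ and $g'$ translates the second factor \cite[II.6.8]{BH99}. In both cases we obtain the splitting for the family enlarged by $g$. The last assertion follows by adding the elements of $I\setminus J$ to $J$ one at a time.
\end{proof}

For $I=I(x)$ and the local monodromies at $x$, we write $M_x=Y_x\times E_x$. Let $P_x:\Delta\to E_x$ be the nearest point projection to $M_x$ followed by the projection to $E_x$. It is $1$-Lipschitz, and $P_x(g_jy)=P_x(y)+2\pi\nu_j$.

\subsection{Harmonic maps to NPC spaces}
A map from a Riemannian manifold to an NPC space is \emph{harmonic} if it locally minimizes the Korevaar--Schoen energy $E$. The following facts are from \cite[\S1.6 and \S2]{KS93} and \cite[\S2]{GS92}.
\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
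\item A $W^{1,2}_{\rm loc}$ map $v$ has a pullback tensor $\pi_v\geq0$, whose trace is the energy density $|\nabla v|^2$. It is additive for product targets, and $\pi_{P\circ v}\leq\pi_v$ if $P$ is $1$-Lipschitz. The energy, also with a continuous nonnegative weight, is lower semicontinuous under $L^2$ convergence.
\item The pointwise midpoint $v_{1/2}$ of $v_0$ and $v_1$ satisfies
\[
E(v_{1/2})\leq\tfrac12E(v_0)+\tfrac12E(v_1)-\tfrac14\int|\nabla d(v_0,v_1)|^2 .
\]
Together with the Poincar\'e inequality, this gives a unique solution of the Dirichlet problem, for maps and for sections.
\item If $u_0,u_1$ are harmonic, then $d^2(u_0,u_1)$ is subharmonic. Hence a harmonic map or section agrees with the Dirichlet solution having its boundary values.
\item A harmonic map is locally Lipschitz. Its Lipschitz constant on a small ball is bounded in terms of its energy on the doubled ball, and also in terms of the diameter of the image of the doubled ball.
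\end{enumerate}
By (H3) and (H4), locally uniform limits of harmonic maps are harmonic.

On a complex manifold, let $T_v$ be the $(1,1)$-form $T_v(\xi,\eta)=\pi_v(J\xi,\eta)-\pi_v(\xi,J\eta)$. For a Euclidean target, $T_v=\langle dv\wedge d^cv\rangle$.

\subsection{Regularity and the Siu--Sampson formula}
A point is \emph{regular} for a harmonic map $u$ to $\Delta$ if some neighborhood of it is mapped into an apartment. We write $\cR(u)$ for the set of regular points and $\cS(u)$ for its complement, the \emph{singular set}.

\begin{thm}[\cite{GS92,BDM24}]\label{thm:regularity}
Let $u$ be a harmonic map to a Euclidean building of dimension $N$. Then $\cS(u)$ is closed of Hausdorff codimension at least two. At every point $x_0$, at least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item a neighborhood of $x_0$ is mapped into a closed convex subset $\bR^j\times Y$, where $j\geq1$ and $Y$ is a Euclidean building of dimension $N-j$;
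\item the essential supremum of $|\nabla u|$ on $B_r(x_0)$ tends to $0$ with $r$.
\end{enumerate}
\end{thm}

The first assertion is \cite[Theorem 1.1]{BDM24}. Alternative (a) is the local product structure at points of order one \cite[\S6]{BDM24}. At a point of order $\alpha>1$, the mean of $|\nabla u|^2$ on $B_r(x_0)$ is $O(r^{2\alpha-2})$ by \cite[\S2]{GS92}, and (H4) gives (b).

The next statement is a variant of the integration by parts in \cite[\S7]{GS92}.

\begin{proposition}\label{prop:siu}
Let $u:(\Omega,\omega)\to\Delta$ be a harmonic map from a K\"ahler manifold of dimension $n\geq2$. For a constant $c_n>0$ and all $\chi\in C_c^\infty(\Omega)$,
\[
\int_\Omega dd^c\chi\wedge T_u\wedge\omega^{n-2}=c_n\int_{\cR(u)}\chi\,|dd^cu|^2\,\omega^n .
\]
\end{proposition}

\begin{proof}
Put $e=|\nabla u|^2$, and put $H=|\nabla du|$ on $\cR(u)$. For a harmonic map to a Euclidean space, $dd^cu$ is primitive and $dd^cT_u=-\langle dd^cu\wedge dd^cu\rangle$. On $\cR(u)$ we therefore have $|\nabla\pi_u|\leq C\sqrt e\,H$ and the classical identities
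\begin{equation}\label{eq:bochner}
dd^cT_u\wedge\omega^{n-2}=c_n|dd^cu|^2\omega^n,\qquad
\tfrac12\operatorname{div}\nabla e=H^2+\langle\operatorname{Ric},\pi_u\rangle .
\end{equation}
We prove by induction on $N$ that $\pi_u$ is continuous and in $W^{1,2}_{\rm loc}$, that $H\in L^2_{\rm loc}$, and that \eqref{eq:bochner} holds on $\Omega$ in the sense of distributions. The case $N=0$ is trivial.

These assertions pass to products, so they hold near each point satisfying Theorem \ref{thm:regularity}(a). In view of (b), $\pi_u$ is continuous everywhere, and the assertions hold on the open set $\{e>0\}$. Let $\psi_\delta$ be the function of $e$ that is $0$ for $e\leq\delta$, is $1$ for $e\geq2\delta$, and is affine in between. Test the second identity with $\chi^2\psi_\delta$. The term containing $\nabla\psi_\delta\cdot\nabla e\geq0$ has the favorable sign, so the Cauchy--Schwarz inequality gives
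\[
\int\chi^2\psi_\delta H^2\leq C\int(\chi^2+|\nabla\chi|^2)\,e .
\]
Since $H=0$ almost everywhere on $\cR(u)\cap\{e=0\}$, we get $H\in L^2_{\rm loc}$. On the set $\{\delta<e<2\delta\}$, outside which $\nabla\psi_\delta$ vanishes almost everywhere,
\[
|\pi_u|\,|\nabla\psi_\delta|\leq C\sqrt\delta\,H,\qquad|\nabla\pi_u|\,|\nabla\psi_\delta|\leq CH^2 .
\]
The first bound shows that $\pi_u=\lim\psi_\delta\pi_u$ lies in $W^{1,2}_{\rm loc}$. The second shows that $|\nabla\pi_u||\nabla\psi_\delta|\to0$ in $L^1_{\rm loc}$. Now test both identities with $\chi\psi_\delta$, integrate by parts once, and let $\delta\to0$. This completes the induction.
\end{proof}

\subsection{Pluriharmonicity}
A locally Lipschitz map $u$ from a complex manifold to $\Delta$ is \emph{pluriharmonic} if its composition with every holomorphic disk is harmonic. For locally finite buildings, compare the next lemma with \cite{BDDM22}.

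\begin{lem}\label{lem:pluri}
Suppose that $u$ is pluriharmonic, or that $u$ is harmonic for some K\"ahler metric and $dd^cu=0$ on $\cR(u)$. Then $u\circ f$ is harmonic for every holomorphic map $f$ from a K\"ahler manifold.
\end{lem}

\begin{proof}
The statement is local, so let $u$ be defined on a polydisk in $\bC^n$. The Euclidean energy is the sum over the coordinate directions of the integrated energies of the coordinate disks; see \cite[\S1.9]{KS93}. Hence a pluriharmonic map is harmonic for the Euclidean metric, and it clearly satisfies $dd^cu=0$ on $\cR(u)$. So we may assume the second hypothesis.

Let $f$ be defined near a small closed ball $\overline B$ of real dimension $m$, and put $f_a=f+a$ for small $a\in\bC^n$. The set of pairs $(y,a)$ with $f_a(y)\in\cS(u)$ has Hausdorff dimension at most $m+2n-2$. By the coarea inequality, the closed set $Z_a=f_a^{-1}(\cS(u))$ is $\mathcal H^{m-1}$-null for almost all $a$. Fix such an $a$.

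Off $Z_a$, the map $u\circ f_a$ is locally a pluriharmonic map to an apartment, hence harmonic. Let $h$ solve the Dirichlet problem on $B$ with its boundary values. Then $d^2(u\circ f_a,h)$ is locally Lipschitz on $B$ and subharmonic off $Z_a$. Since $Z_a$ admits cutoff functions with gradient arbitrarily small in $L^1$, this function is subharmonic on $B$, and so it vanishes. Thus $u\circ f_a$ is harmonic. Now let $a\to0$.
\end{proof}

\subsection{Logarithmic energy growth}
\begin{dfn}[cf.~\cite{BDDM22,DeM24}]
An equivariant pluriharmonic map $u$ has \emph{logarithmic energy growth} if, for every holomorphic $f:\bD\to\oX$ with $f(\bD^*)\subset X$, the energy of the section $u\circ f$ satisfies
\[
E^{u\circ f}[\bD_{r,1/2}]=\frac{L^2}{2\pi}\log\frac1r+O(1)\qquad(r\to0).
\]
Here $L$ is the translation length of the monodromy of $f^*\varrho$ around $0$.
\end{dfn}

We write $z=e^{-\tau+\sqrt{-1}\theta}$ on $\bD^*$. The angular energy of any section on a circle is at least $L^2/2\pi$, so only the upper bound is a restriction. The \emph{radial energy} is $\iint|\partial_\tau(u\circ f)|^2d\tau\,d\theta$.

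Let $\widehat X$ be the real oriented blow-up of $\oX$ along $\Sigma$, obtained by replacing each $z_j$, $j\in I(x)$, with polar coordinates. It is a compact manifold with corners whose interior is $X$. The group $\Gamma$ acts properly and cocompactly on its universal cover. A subset of $\tX$ is a \emph{sector} if it is relatively compact in that cover. Equivalently, it is covered by finitely many lifts of sets $\{|\theta_j|\leq C\text{ for all }j\}$ in admissible charts.

\begin{proposition}\label{prop:growth}
For an equivariant pluriharmonic map $u:\tX\to\Delta$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $u$ has logarithmic energy growth.
\item Every $x\in\Sigma$ has an admissible chart in which, for each $j\in I(x)$, almost every punctured disk in the $z_j$-direction has finite radial energy.
\item $u$ is bounded on every sector.
\end{enumerate}
\end{proposition}

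\begin{proof}
(a)$\Rightarrow$(b). Subtract the lower bound for the angular energy.

(b)$\Rightarrow$(c). Fix $y_0\in Y_x$. The section $k_0=(y_0,\sum_j\theta_j\nu_j)$ is pluriharmonic and bounded on sectors. So it suffices to bound $\varphi=d^2(u,k_0)$, which is continuous on $\overline U\setminus\Sigma$ and subharmonic on disks.

On a disk of finite radial energy put $m(\tau)=\int_0^{2\pi}\varphi\,d\theta$. Since $\partial_\tau k_0=0$, the derivative of $\sqrt m$ is in $L^2$, and hence $m(\tau)=o(\tau)$. As $m$ is convex, it is nonincreasing. The submean inequality on the cylinder shows that $\varphi$ is bounded on this punctured disk. It is therefore at most its maximum on the circle $|z_j|=1$. By continuity, this last inequality holds on all disks in the $z_j$-direction. Applying it for each $j\in I(x)$ in turn, we bound $\varphi$ by its maximum on the compact set $\{|z_j|=1,\ j\in I(x)\}$.

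(c)$\Rightarrow$(a). In an admissible chart at $f(0)$, each $z_j\circ f$ with $j\in I(f(0))$ is a power of $z$ times a unit. So a lift of $f$ maps the half-strip $\{\tau\geq\frac12,\ |\theta|\leq4\pi\}$ to a sector. By (H4) and equivariance, $v=u\circ f$ is uniformly Lipschitz in $(\tau,\theta)$ for $\tau\geq1$.

By (B2), the monodromy has an axis or a fixed point. This gives a section $c(\theta)$ of constant speed $L/2\pi$, and $d(v,c)$ is bounded. On the cylinder $1\leq\tau\leq\tau_1$, compare $v$ with the section that equals $c$ for $2\leq\tau\leq\tau_1-1$ and interpolates geodesically to the boundary values of $v$ on the two ends. Its energy is at most $L^2\tau_1/2\pi+C$, with $C$ independent of $\tau_1$. We conclude by (H3).
\end{proof}

\section{Harmonic maps of finite excess}\label{sec:excess}

\subsection{The metric and the model map}
Fix a K\"ahler form $\omega_0$ on $\oX$ and hermitian metrics on the line bundles $\mathcal O(\Sigma_j)$, with canonical sections $s_j$. Put $t_j=-\log|s_j|$ and $t=\sum_jt_j$. The forms $\Theta_j=dd^ct_j$ are smooth on $\oX$. After rescaling the metrics so that all $t_j$ are large,
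\[
\omega=\omega_0-\sum_jdd^c\log t_j=\omega_0+\sum_j\Big(\frac{dt_j\wedge d^ct_j}{t_j^2}-\frac{\Theta_j}{t_j}\Big)
\]
is a K\"ahler form on $X$ of Poincar\'e type. That is, in an admissible chart at $x$ it is quasi-isometric to the product of the metrics $|dz_j|^2/(|z_j|t_j)^2$, $j\in I(x)$, and the Euclidean metric in the other variables. Norms and integrals refer to $\omega$ from now on.

The volume of $X$ is finite, and forms that are smooth across $\Sigma$ have bounded norm. For $j\in I(x)$, the forms $d^c\theta_j-dt_j$ and $d\theta_j+d^ct_j$ are smooth across $\Sigma$, and
\begin{equation}\label{eq:norms}
|dt_j|\leq Ct_j,\qquad|dz_j|\leq C|z_j|t_j .
\end{equation}
The volume form contains a factor $dt_j\,d\theta_j/t_j^2$ for each $j\in I(x)$. Hence, for $j\neq m$ and $R\geq2$,
\begin{equation}\label{eq:integrals}
\int_{t\leq2R}t_j^2t_m^2\leq CR^2,\qquad\int_{t\leq2R}(t_j+t_jt_m)\leq C\log^2R .
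\end{equation}

\begin{lem}[Model map]\label{lem:model}
There is a locally Lipschitz equivariant map $k:\tX\to\Delta$ with the following property. Every $x\in\oX$ has an admissible chart $U_x$ over which $k$ takes values in $M_x=Y_x\times E_x$ and
\[
k=(k_x',F_x),\qquad F_x=\sum_{j\in I(x)}\theta_j\nu_j+h_x,
\]
where $h_x:\overline U_x\to E_x$ is smooth and $|\nabla k_x'|\in L^2(U_x^*)$.
\end{lem}

\begin{proof}
Cover $\oX$ by finitely many admissible charts $V_p$, centered at points $p$, and choose a subordinate smooth partition of unity $(\lambda_p)$. Over $V_p^*$ take a section
\begin{equation}\label{eq:localmodel}
k_p=\Big(y_p,\sum_{j\in I(p)}\theta_j^p\nu_j\Big)\in Y_p\times E_p ,
\end{equation}
with $y_p$ constant. Let $k$ be the barycenter of the points $k_p$ with weights $\lambda_p$. Barycenters commute with isometries and lie in the closed convex hull. They are computed factorwise in products, and are the usual ones in Euclidean spaces. They are also $1$-Lipschitz for the Wasserstein distance $W_1$; see \cite[\S\S4--6]{Stu03}.

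Given $x$, choose $U_x$ so small that $\overline U_x\subset V_p$ if $x\in\operatorname{supp}\lambda_p$, and $\lambda_p=0$ on $U_x$ otherwise. In the first case $I(x)\subset I(p)$. On $\overline U_x$, the function $\theta_j^p-\theta_j$ is smooth for $j\in I(x)$, and $\theta_j^p$ is smooth for $j\in I(p)\setminus I(x)$. By Lemma \ref{lem:torus}, $k_p$ takes values in $M_x$. Its $E_x$-component is $\sum_{j\in I(x)}\theta_j\nu_j$ plus a smooth map. Its $Y_x$-component involves only the $\theta_j^p$ with $j\notin I(x)$, and so is Lipschitz on $\overline U_x$. Both properties pass to the barycenter.
\end{proof}

\subsection{The excess}
Fix finitely many of the charts $U_x$ covering $\oX$, and smooth functions $\sigma_x\geq0$ with compact support in $U_x$ and $\sum_x\sigma_x^2=1$. Let $v$ be an equivariant $W^{1,2}_{\rm loc}$ map. On $U_x^*$ put
\[
w_x=P_x\circ v-F_x,\qquad\kappa_x=\pi_v-\pi_{P_x\circ v}.
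\]
The map $w_x$ is single-valued, and $\kappa_x\geq0$ by (H1).

\begin{dfn}
The \emph{excess} of $v$ is
\[
\Ex(v)=\sum_x\int\sigma_x^2\,\ep_x(v),\qquad\text{where }\ \ep_x(v)=|dw_x|^2+\operatorname{tr}\kappa_x\geq0 .
\]
\end{dfn}

By definition,
\begin{equation}\label{eq:expand}
|\nabla v|^2=|dF_x|^2+2\langle dF_x,dw_x\rangle+\ep_x(v)\leq2|dF_x|^2+2\ep_x(v).
\end{equation}
So a bound on the excess bounds the energy on every compact subset of $X$.

Let $\cA$ be the set of equivariant $W^{1,2}_{\rm loc}$ maps that equal $k$ outside a compact subset of $X$. For $v\in\cA$ define the renormalized energy
\[
\cE(v)=\int_X\big(|\nabla v|^2-|\nabla k|^2\big).
\]

\begin{lem}\label{lem:coercive}
There is a constant $C$ such that $\cE(v)\geq\frac12\Ex(v)-C$ for all $v\in\cA$.
\end{lem}

\begin{proof}
Since $|\nabla k|^2=|dF_x|^2+|\nabla k_x'|^2$, equation \eqref{eq:expand} gives
\[
\cE(v)=\Ex(v)+2\sum_x\int\sigma_x^2\langle dF_x,dw_x\rangle-\sum_x\int\sigma_x^2|\nabla k_x'|^2 .
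\]
The last sum is a finite constant. We drop the index $x$. As the volume is finite, it is enough to prove that $|\int\sigma^2\langle dF,dw\rangle|\leq C\int\sigma|dw|$.

We have $\langle dF,dw\rangle\,\omega^n=n\langle dw\wedge d^cF\rangle\wedge\omega^{n-1}$, and $d^cF-\sum_j\nu_j\,dt_j$ is bounded. So the lemma follows from the next claim.

\begin{claim}
Let $j\in I(x)$, and let $w$ be a real $W^{1,2}_{\rm loc}$ function on $U^*$ that vanishes near $\Sigma$. Then
\[
\Big|\int\sigma^2\,dw\wedge dt_j\wedge\omega^{n-1}\Big|\leq C\int\sigma|dw| .
\]
\end{claim}

To prove it, we approximate $\sigma^2dt_j\wedge\omega^{n-1}$ by a closed form. Put $\eta=\omega_0-\sum_{l\neq j}dd^c\log t_l$, so that
\[
dt_j\wedge\omega^{n-1}=dt_j\wedge(\eta-\Theta_j/t_j)^{n-1}.
\]
Let $q:U\to U\cap\Sigma_j$ be the projection that sets $z_j=0$. By \eqref{eq:norms}, a form $\beta$ that is smooth on $\overline U$ satisfies $|\beta-q^*\beta|\leq C|z_j|t_j$. The same bound holds for $\beta=1/t_l$, $dt_l/t_l$ and $d^ct_l/t_l$ with $l\neq j$, because $t_l+\log|z_l|$ is smooth for $l\in I(x)$. All these forms are bounded, so the bound holds for $\beta=\eta$ too. Therefore
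\[
\Psi=dt_j\wedge(q^*\eta-q^*\Theta_j/t_j)^{n-1}
\]
satisfies $|\Psi|\leq Ct_j$ and $|\Psi-dt_j\wedge\omega^{n-1}|\leq C|z_j|t_j^2\leq C$.

Choose $C_0$ with $|\sigma-\sigma\circ q|\leq C_0e^{-t_j}$, and put $\tilde\sigma=\max(\sigma\circ q-C_0e^{-t_j},0)$. Then $0\leq\tilde\sigma\leq\sigma$ and $\sigma^2-\tilde\sigma^2\leq4C_0\,\sigma e^{-t_j}$. It follows that
\[
|\sigma^2dt_j\wedge\omega^{n-1}-\tilde\sigma^2\Psi|\leq C\sigma .
\]
The $C^1$ form $\tilde\sigma^2\Psi$ is the pullback under $(t_j,q)$ of a form of top degree $2n-1$, so it is closed. Since $w\tilde\sigma^2$ has compact support in $U^*$, Stokes' theorem gives $\int dw\wedge\tilde\sigma^2\Psi=0$. This proves the claim and the lemma.
\end{proof}

\subsection{Existence of harmonic maps}
\begin{proposition}\label{prop:harmonic}
Assume that $\varrho$ fixes no point of $\partial\Delta$, or that $\Delta=\bR$ and $\Gamma$ acts by translations. Then there is an equivariant map $u$, harmonic for $\omega$, with $\Ex(u)<\infty$.
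\end{proposition}

\begin{proof}
\textbf{Step 1: a minimizing sequence.} Suppose $\Sigma\neq\emptyset$, and exhaust $X$ by relatively compact smooth domains $X_i$. Let $u_i\in\cA$ equal $k$ outside $X_i$ and solve the Dirichlet problem on $X_i$. Then $\cE(u_i)$ decreases to $\inf_\cA\cE$, which is finite by Lemma \ref{lem:coercive}. That lemma also bounds $\Ex(u_i)$. By \eqref{eq:expand} and (H4), on each compact subset of $\tX$ the $u_i$ are uniformly Lipschitz for large $i$. If $\Sigma=\emptyset$, a uniformly Lipschitz minimizing sequence is provided by \cite[\S2.6]{KS93}.

\textbf{Step 2: a convergent sequence.} In the case of $\bR$, we subtract constants from the $u_i$, which changes neither energy nor excess, and use the Arzel\`a--Ascoli theorem to get a locally uniformly convergent sequence $v_i$.

Assume now that no point at infinity is fixed. Let $\mathcal K_i$ be the smallest set of maps that contains the $u_l$, $l\geq i$, and is closed under pointwise midpoints. By convexity, its elements lie in $\cA$, obey the same Lipschitz bounds, and satisfy $\cE\leq\sup_{l\geq i}\cE(u_l)$.

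Fix $a\in\tX$, and let $\cC_i$ be the closure of $\{v(a):v\in\mathcal K_i\}$. These sets are convex and decreasing. For each $\gamma\in\Gamma$ and large $i$, the displacement $d(v(a),\gamma v(a))=d(v(a),v(\gamma a))$ is bounded for $v\in\mathcal K_i$. So $\gamma$ fixes $\partial\cC_i$ pointwise, and $\bigcap\partial\cC_i$ must be empty. By (B3), $\bigcap\cC_i\neq\emptyset$. We may thus choose elements of $\mathcal K_i$ that converge at $a$.

Repeat this with the new sequence at a second point, and so on through a countable dense subset of $\tX$. Convergence at earlier points is preserved, since balls are convex. The diagonal sequence $v_i\in\cA$ is minimizing, has bounded excess, and converges locally uniformly.

\textbf{Step 3: the limit.} Let $u=\lim v_i$, and let $B\subset X$ be a small ball. Let $h_i$ and $h$ be the Dirichlet solutions on $B$ with the boundary values of $v_i$ and $u$. Then $h_i\to h$ uniformly by (H3). Since the sequence is minimizing, $E^{v_i}[B]-E^{h_i}[B]\to0$. By (H2) and the Poincar\'e inequality, $d(v_i,h_i)\to0$ in $L^2(B)$. So $u=h$ on $B$, and $u$ is harmonic.

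Finally, multiply the equality in \eqref{eq:expand} by $\chi\sigma_x^2$, with $\chi\in C_c^\infty(X)$ and $0\leq\chi\leq1$, and integrate. The energy term is lower semicontinuous. The term linear in $dw_x$ converges, as one sees by integrating by parts. Letting $\chi$ increase to $1$, we obtain $\Ex(u)\leq\liminf\Ex(v_i)<\infty$.
\end{proof}

\section{Pluriharmonic maps to Euclidean buildings}

\subsection{Vanishing of the boundary term}
Fix a smooth function $\varphi:\bR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The function $\chi_R=\varphi(t/R)$ has compact support in $X$, and
\[
d\chi_R=R^{-1}\varphi'\,dt,\qquad dd^c\chi_R=R^{-2}\varphi''\,dt\wedge d^ct+R^{-1}\varphi'\sum_j\Theta_j .
\]
Both forms are supported in $\{R\leq t\leq2R\}$, and $|dd^c\chi_R|\leq C$.

\begin{lem}\label{lem:boundary}
If $n\geq2$ and $\Ex(u)<\infty$, then
\[
\lim_{R\to\infty}\int_Xdd^c\chi_R\wedge T_u\wedge\omega^{n-2}=0 .
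\]
\end{lem}

\begin{proof}
Put $S_x=\langle dF_x\wedge d^cF_x\rangle$ on $U_x^*$, and $S=\sum_x\sigma_x^2S_x$. We treat $S$ and $T_u-S$ separately.

\textbf{Step 1: the form $S$.} Let $y\in U_x$. By Lemma \ref{lem:torus}, near $y$ we have $F_x=(F',F_y)$ in $E_x=E'\times E_y$, up to a constant. The component $F'$ involves no $\theta_j$ with $j\in I(y)$, so it is smooth near $y$. Thus $S_x-S_y$ is smooth near $y$. It follows that $S-S_x$ is smooth across $\Sigma$ on $U_x$.

As $dd^c\theta_j=0$, we have $d^cS_x=-\langle dd^ch_x\wedge d^cF_x\rangle$. Hence on $U_x^*$
\[
d^cS=\beta_0+\sum_{j\in I(x)}\beta_j\wedge dt_j ,
\]
with forms $\beta_0,\beta_j$ that are smooth across $\Sigma$. The point is that $dt\wedge dt_j=\sum_{m\neq j}dt_m\wedge dt_j$ has no diagonal term. Integrating by parts and using \eqref{eq:norms} and \eqref{eq:integrals}, we find
\begin{align*}
\Big|\int dd^c\chi_R\wedge S\wedge\omega^{n-2}\Big|
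&=\Big|\int d\chi_R\wedge d^cS\wedge\omega^{n-2}\Big|\\
&\leq\frac CR\int_{t\leq2R}\Big(t+\sum_{j\neq m}t_jt_m\Big)\leq\frac{C\log^2R}{R}.
\end{align*}

\textbf{Step 2: the difference.} On $U_x^*$ we have
\[
T_u-S_x=\langle dF_x\wedge d^cw_x\rangle+\langle dw_x\wedge d^cF_x\rangle+\Lambda_x,\qquad|\Lambda_x|\leq C\ep_x(u).
\]
The form $dF_x+\sum_j\nu_j\,d^ct_j$ is bounded, and $d^ct\wedge d^ct_j$ has no diagonal term either. Therefore
\[
|dd^c\chi_R\wedge d^cF_x|=|dd^c\chi_R\wedge dF_x|\leq C\Big(1+\frac1R\sum_{j\neq m}t_jt_m\Big).
\]
By \eqref{eq:integrals}, the $L^2$ norms of these two forms are bounded independently of $R$. Put $\delta_R=\sum_x\int_{t\geq R}\sigma_x^2\ep_x(u)$. The Cauchy--Schwarz inequality gives
\[
\Big|\int dd^c\chi_R\wedge(T_u-S)\wedge\omega^{n-2}\Big|\leq C\big(\sqrt{\delta_R}+\delta_R\big).
\]
Since the excess is finite, $\delta_R\to0$.
\end{proof}

\begin{proposition}\label{prop:pluriharmonic}
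An equivariant harmonic map $u:\tX\to\Delta$ of finite excess is pluriharmonic and has logarithmic energy growth.
\end{proposition}

\begin{proof}
If $n\geq2$, Proposition \ref{prop:siu} and Lemma \ref{lem:boundary} give $\int_{\cR(u)}\chi_R|dd^cu|^2\omega^n\to0$. Hence $dd^cu=0$ on $\cR(u)$. For $n=1$ this is automatic. By Lemma \ref{lem:pluri}, $u$ is pluriharmonic.

We check condition (b) of Proposition \ref{prop:growth} at a point $y\in\Sigma$. Choose $x$ with $\sigma_x(y)>0$. Take a small polydisk $U$ around $y$, in the coordinates of $U_x$, on whose closure $\sigma_x>0$. For $j\in I(y)$, the radial field $\xi=|z_j|\,\partial/\partial|z_j|$ has norm at most $C/t_j$ and is annihilated by every $d\theta_l$. So $dF_x(\xi)=dh_x(\xi)$, and
\[
\pi_u(\xi,\xi)=|dh_x(\xi)+dw_x(\xi)|^2+\kappa_x(\xi,\xi)\leq Ct_j^{-2}\big(1+\ep_x(u)\big).
\]
Thus $t_j^2\pi_u(\xi,\xi)$ is integrable on $U^*$. The factor $t_j^2$ cancels the one in the volume form, and Fubini's theorem shows that almost every disk in the $z_j$-direction has finite radial energy.
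\end{proof}

\subsection{Actions with a fixed point at infinity}
Suppose that $\Gamma$ fixes $\xi\in\partial\Delta$. For $s\geq0$, let $\phi_s(y)$ be the point at distance $s$ from $y$ on the ray from $y$ to $\xi$. The maps $\phi_s$ form a semigroup that commutes with $\Gamma$.

Choose a line $\ell$ with endpoints $\xi$ and $\xi^-$, and let $\mathcal P=\bR\times Y$ be the union of the lines parallel to it, as in (B1). On $\mathcal P$, the map $\phi_s$ is translation along $\bR$, and so it is defined there for all $s\in\bR$.

\begin{lem}\label{lem:flow}
If $B\subset\Delta$ is bounded, then $\phi_s(B)\subset\mathcal P$ for all large $s$.
\end{lem}

\begin{proof}
Let $b$ be the sum of the Busemann functions of $\xi$ and $\xi^-$, normalized to vanish on $\ell$. It is nonnegative and $2$-Lipschitz. If $\angle_y(\xi,\xi^-)=\pi$, then $y\in\mathcal P$. By (B1), there is thus $\delta>0$ with $1+\cos\angle_y(\xi,\xi^-)\geq\delta$ for all $y\notin\mathcal P$. By the first variation formula \cite[II.3.6]{BH99}, the right derivative of $s\mapsto b(\phi_sy)$ is at most $-\delta$ as long as $\phi_sy\notin\mathcal P$. So $\phi_sy\in\mathcal P$ for $s>b(y)/\delta$.
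\end{proof}

For $\gamma\in\Gamma$ and $y\in\mathcal P$ put
\[
\varrho'(\gamma)y=\phi_{-s}(\gamma\phi_sy),\qquad s\gg0 .
\]
This makes sense because $\gamma\phi_sy=\phi_s\gamma y$ lies in $\mathcal P$ for large $s$, and the result does not depend on $s$. Taking $s$ large enough for several points at once, we see that $\varrho'$ is an isometric action of $\Gamma$ on $\mathcal P$. It commutes with the $\phi_s$. Hence it is the product of an action on $\bR$ by translations and an action on $Y$.

\begin{proposition}\label{prop:lift}
If there is a $\varrho'$-equivariant pluriharmonic map $u':\tX\to\mathcal P$ that is bounded on sectors, then there is a $\varrho$-equivariant pluriharmonic map $u:\tX\to\Delta$ that is bounded on sectors.
\end{proposition}

\begin{proof}
Choose a relatively compact open subset of the universal cover of $\widehat X$ whose translates cover it, and let $D$ be its intersection with $\tX$. Then $B=u'(D)$ is bounded, and $\Lambda=\{\gamma:\gamma D\cap D\neq\emptyset\}$ is finite. Apply Lemma \ref{lem:flow} to $\bigcup_{\gamma\in\Lambda}\gamma B$. We get one value of $s$ such that
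\begin{equation}\label{eq:agree}
\gamma\phi_sy=\phi_s\varrho'(\gamma)y\qquad(\gamma\in\Lambda,\ y\in B).
\end{equation}
Define
\[
u(\gamma a)=\gamma\,\phi_su'(a)\qquad(\gamma\in\Gamma,\ a\in D).
\]
If $a$ and $\gamma a$ both lie in $D$, then $\gamma\in\Lambda$, and \eqref{eq:agree} gives $\gamma\phi_su'(a)=\phi_su'(\gamma a)$. So $u$ is well defined and $\varrho$-equivariant. On each open set $\gamma D$, it is the composition of a pluriharmonic map with an isometric embedding of $\mathcal P$ onto a closed convex subset of $\Delta$. Hence $u$ is pluriharmonic. Every sector is covered by finitely many sets $\gamma D$, so $u$ is bounded on sectors.
\end{proof}

We can now prove the first three parts of Theorem \ref{main:existence}. Part (iv) is proved in \S\ref{sec:singular}.

\begin{proof}[Proof of Theorem \ref{main:existence}(i)--(iii)]
By Proposition \ref{prop:growth}, for existence we need an equivariant pluriharmonic map that is bounded on sectors. We use induction on $N=\dim\Delta$, the case $N=0$ being trivial.

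If $\varrho$ fixes no point at infinity, Propositions \ref{prop:harmonic} and \ref{prop:pluriharmonic} give such a map. Otherwise, consider the action $\varrho'$ on $\bR\times Y$. The same two propositions give a map to $\bR$, and the induction hypothesis gives a map to $Y$. We apply Proposition \ref{prop:lift} to their product.

Next let $\cC$ be a non-empty closed convex invariant set, with nearest point projection $\Pi$. On a small holomorphic disk, let $h$ be the Dirichlet solution with the boundary values of $\Pi\circ u$. It takes values in $\cC$. So $d^2(u,\cC)\leq d^2(u,h)$, with equality on the boundary, and the right side is subharmonic. This shows that $d^2(u,\cC)$ is plurisubharmonic on $X$. It is bounded, so it extends to $\oX$ and equals a constant $c^2$. The maximum principle now gives $d(u,h)\leq c$, which forces $h=\Pi\circ u$. Thus $\Pi\circ u$ is pluriharmonic. It is equivariant and bounded on sectors, and (i) is proved.

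Part (ii), and the pluriharmonicity in (iii), follow from Lemma \ref{lem:pluri}. If a punctured disk in $X'$ extends over the puncture in $\overline{X'}$, then its composition with $f$ extends in $\oX$, because $f$ is meromorphic. The growth condition in (iii) is therefore inherited from $u$.
\end{proof}

\section{On the singular set}\label{sec:singular}

We use the symmetric differentials attached to $u$, in the manner of \cite{Eys04,DeM24}. The set $\Xi$ will be the locus where more of the forms defined by the walls vanish than at a general point.

\begin{proof}[Proof of Theorem \ref{main:existence}(iv)]
\textbf{Step 1: definition of $\Xi$.} Near a regular point, choose an apartment $A$ containing the image of $u$. Let $a_i$ be the $i$-th elementary symmetric function of the holomorphic $1$-forms
\begin{equation}\label{eq:rootforms}
\partial(\alpha\circ u),\qquad\alpha\in\Phi(A),
\end{equation}
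with $a_0=1$. By (B4), $a_i$ does not depend on $A$. It is $\Gamma$-invariant, because $\Phi$ is defined by the metric. It is locally bounded on $X$, so by Theorem \ref{thm:regularity} and \cite{Shi68} it extends holomorphically across the singular set.

In an admissible chart, use the coordinates $\log z_j$ for $j\in I(x)$ together with the remaining $z_l$. The map $u$ is harmonic for the Euclidean metric of these coordinates, and it is bounded on sectors. By (H4) and equivariance, it is uniformly Lipschitz in them, on a smaller chart. So $a_i$ has bounded coefficients in a logarithmic frame, and
\[
a_i\in H^0\big(\oX,\Sym^i\Omega^1_{\oX}(\log\Sigma)\big).
\]
Let $i_0$ be the largest index with $a_{i_0}\not\equiv0$, and let $\Xi$ be the zero set of $a_{i_0}$.

\textbf{Step 2: regularity outside $\Xi$.} Let $x_0\in\tX$ lie over $X\setminus\Xi$. A symmetric algebra is an integral domain. So at a regular point near $x_0$, exactly $i_0$ of the covectors \eqref{eq:rootforms} are nonzero, and their product is $a_{i_0}$. They are bounded above, and $a_{i_0}(x_0)\neq0$. Hence there is $c>0$ such that, at all regular points near $x_0$,
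\begin{equation}\label{eq:gap}
\text{each }\partial(\alpha\circ u)\text{ is zero or has norm at least }c .
\end{equation}

Let $j\geq0$ be maximal such that a neighborhood of $x_0$ is mapped into a closed convex set $\bR^j\times Y$, with $Y$ a Euclidean building of dimension $N-j$. Write $u=(u^1,u^2)$ there. By maximality, $Y$ has no Euclidean factor, and $u^2$ satisfies alternative (b) of Theorem \ref{thm:regularity} at $x_0$.

Consider a regular point of $u^2$ close to $x_0$, and an apartment $A_Y$ of $Y$ containing the image of a neighborhood of it. Then $A=\bR^j\times A_Y$ is an apartment of $\Delta$, and $\Phi(A_Y)\subset\Phi(A)$. Since $|\nabla u^2|$ is small, \eqref{eq:gap} gives $\partial(\alpha\circ u^2)=0$ for all $\alpha\in\Phi(A_Y)$. These forms span by (B4), so $du^2=0$ at this point.

Regular points have full measure, so $u^2$ is constant near $x_0$. Thus $u$ maps a neighborhood of $x_0$ into an apartment.
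\end{proof}

\begin{cor}
Suppose that $H^0(\oX,\Sym^i\Omega^1_{\oX}(\log\Sigma))=0$ for all $i>0$. Then every isometric action of $\pi_1(X)$ on a Euclidean building without Euclidean factor has a fixed point.
\end{cor}

\begin{proof}
All the forms \eqref{eq:rootforms} vanish. As $\Phi(A)$ spans, the map of Theorem \ref{main:existence} is constant.
\end{proof}

\section{Unicity of pluriharmonic maps}

\begin{proof}[Proof of Theorem \ref{main:unicity}]
By (H3) and Proposition \ref{prop:growth}, $d^2(u_0,u_1)$ is a bounded plurisubharmonic function on $X$. It extends to $\oX$, and so equals a constant $c^2$.

By Theorem \ref{main:existence}(iv), it suffices to consider a point $x_0$ that is regular for both maps. Let $\Omega$ be a connected neighborhood of $x_0$ with $u_i(\Omega)$ contained in an apartment $A_i$. Then $\mathbf u=(u_0,u_1)$ is a harmonic map to the Euclidean space $A_0\times A_1$. Let $K$ be the convex hull of $\mathbf u(\Omega)$.

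The distance $d$ is a convex function on $A_0\times A_1$. Choose an affine function $l\leq d$ with equality at $\mathbf u(x_0)$. The harmonic function $l\circ\mathbf u$ attains its maximum $c$ at $x_0$, so it is constant. On $K$ we thus have $c=l\leq d\leq c$, the last inequality by convexity.

Define $p:K\times[0,1]\to\Delta$ by letting $p(a,b,s)$ be the point of the segment $[a,b]$ at distance $sc$ from $a$.

\begin{claim}
The map $p$ sends line segments to constant speed geodesics.
\end{claim}

Indeed, let $(a_\lambda,b_\lambda,s_\lambda)$, $0\leq\lambda\leq1$, be a segment, and let $m_\lambda$ be the geodesic joining the images of its endpoints. Convexity of the distance gives $d(a_\lambda,m_\lambda)\leq s_\lambda c$ and $d(m_\lambda,b_\lambda)\leq(1-s_\lambda)c$. Since $d(a_\lambda,b_\lambda)=c$, we get $m_\lambda=p(a_\lambda,b_\lambda,s_\lambda)$. This proves the claim.

For $\zeta$ in the relative interior of $K\times[0,1]$, let $\|\xi\|_\zeta$ be the speed of $\lambda\mapsto p(\zeta+\lambda\xi)$. Any other such point $\zeta'$ can be written as $(1-\mu)\zeta''+\mu\zeta$, with $\zeta''\in K\times[0,1]$ and $0<\mu<1$. By the claim and convexity, for small $\lambda$,
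\[
d\big(p(\zeta'),p(\zeta'+\mu\lambda\xi)\big)\leq\mu\,d\big(p(\zeta),p(\zeta+\lambda\xi)\big).
\]
So $\|\xi\|_{\zeta'}\leq\|\xi\|_\zeta$, and by symmetry the speed does not depend on $\zeta$. By continuity, $d(p(\zeta),p(\zeta'))=\|\zeta-\zeta'\|$ on all of $K\times[0,1]$. The triangle inequality makes $\|\cdot\|$ a seminorm, and the CAT(0) inequality makes it Euclidean \cite[II.1.14]{BH99}.

Hence $Q=p(K\times[0,1])$ is convex and isometric to a convex subset of a Euclidean space. Since $u_i=p(\mathbf u,i)$, the difference $u_1-u_0$ is constant in $Q$.

Finally, an enlarged Bruhat--Tits building over a discretely valued field is a product of simplicial Euclidean buildings and a Euclidean space. The composition of $p$ with the projection to a factor again sends segments to constant speed geodesics. So the image of $Q$ in each factor is convex and flat. Such a subset of a simplicial Euclidean building lies in an apartment \cite[Theorem 11.53]{AB08}.
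\end{proof}

\section{Pluriharmonic metrics on complex local systems}

A pluriharmonic metric on a flat bundle has a holomorphic Higgs field $\vartheta$. In an admissible chart, write
\[
\vartheta=\sum_{j\in I(x)}f_j\frac{dz_j}{z_j}+\sum_{l\notin I(x)}f_l\,dz_l .
\]
Following \cite{Moc07}, the metric is \emph{tame} if the characteristic polynomials of all the $f_j$ and $f_l$ extend holomorphically across $\Sigma$. It is \emph{pure imaginary} if moreover, for $j\in I(x)$, the roots of the characteristic polynomial of $f_j$ are purely imaginary along $\Sigma_j$.

\begin{proof}[Proof of Theorem \ref{main:complex}]
We may assume that $\varrho:\Gamma\to\GL_r(\bC)$ is irreducible. By \cite{Cor88}, we may also assume that $\Sigma\neq\emptyset$. The space of hermitian metrics is $\bR\times Z$, with $Z=\mathrm{SL}_r(\bC)/\mathrm{SU}(r)$. The group $\Gamma$ acts on $\bR$ by translations, and on $Z$ without a fixed point at infinity. The factor $\bR$ is covered by Propositions \ref{prop:harmonic} and \ref{prop:pluriharmonic}. We now treat $Z$, where isometries need not be semisimple.

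\textbf{Step 1: the model map.} Write the Jordan decompositions of the local monodromies at $x$ as $g_j=g_j^{\rm s}\exp(2\pi N_j)$. Define $M_x=Y_x\times E_x$ and $P_x$ by applying Lemma \ref{lem:torus} to the $g_j^{\rm s}$. Let $G_x=\prod\mathrm{SL}(W)$, where $W$ runs over their joint eigenspaces. This group commutes with the $g_j^{\rm s}$ and is perfect, so it acts trivially on $E_x$. It contains the $\exp(2\pi N_j)$. Hence $P_x(g_jy)=P_x(y)+2\pi\nu_j$ still holds.

At the center $p$ of a chart, choose bases of the spaces $W$ in which all $N_j$ are strictly upper triangular. Choose a real diagonal $D\in\operatorname{Lie}G_p$ whose entries on each $W$ decrease in steps of $1$. Then $t^{-D}N_jt^D=O(1/t)$. In \eqref{eq:localmodel}, replace $y_p$ with $b\,y_p$, where
\[
b=\exp\Big(\sum_j\theta_j^pN_j\Big)\,t^D\in G_p .
\]
The resulting $k_p$ is equivariant. The form
\[
b^{-1}db=\sum_jt^{-D}N_jt^D\,d\theta_j^p+D\,d\log t
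\]
is bounded by \eqref{eq:norms}, so $b\,y_p$ has bounded gradient. The mutual distances of the $k_p$ are $O(\log t)$. The proof of Lemma \ref{lem:model} therefore goes through, with $|\nabla k_x'|\leq C\log t\in L^2$.

\textbf{Step 2: pluriharmonicity.} Apart from the model map and the maps $P_x$, Section \ref{sec:excess} and Lemma \ref{lem:boundary} use only (H1)--(H4) and (B3). The last property holds in $Z$ by local compactness. We obtain an equivariant harmonic map $u:\tX\to Z$ of finite excess.

For $n\geq2$, the Siu--Sampson formula \cite{Siu80,Sam86} says that $dd^cT_u\wedge\omega^{n-2}$ is nonnegative, and that it vanishes identically only if $u$ is pluriharmonic. By Lemma \ref{lem:boundary}, it does vanish. For $n=1$ there is nothing to prove.

\textbf{Step 3: behavior at infinity.} The maps to $\bR$ and $Z$ together define a pluriharmonic metric. They account for the scalar and the trace-free part of its Higgs field, and it suffices to treat each part separately. Call it $\vartheta$, and call the corresponding map $u$. For real vectors $\xi$, the quantity $\pi_u(\xi,\xi)$ is a fixed positive multiple of $\|\vartheta(\xi)+\vartheta(\xi)^*\|^2$.

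By \eqref{eq:expand}, $|\vartheta|/t\in L^2(X)$. Logarithmic vector fields have bounded norm. So the $i$-th coefficient $c$ of the characteristic polynomial of $f_j$ or $f_l$ satisfies $\int|c|^{2/i}t^{-2}<\infty$. The submean inequality in logarithmic coordinates bounds $|c|$ by a power of $t$. Hence $c$ extends holomorphically, and $\vartheta$ is tame.

Along $\Sigma_j$, the characteristic polynomial of $f_j$ does not depend on the chart. It is constant, as $\Sigma_j$ is compact. The proof of Proposition \ref{prop:pluriharmonic} provides a transverse disk of finite radial energy, that is, with $\iint\|f_j+f_j^*\|^2d\tau\,d\theta<\infty$. By Schur triangularization, the eigenvalues $\lambda$ of $f_j$ satisfy $\sum(2\operatorname{Re}\lambda)^2\leq\|f_j+f_j^*\|^2$. Their limits at the puncture must therefore be purely imaginary.
\end{proof}

\begin{thebibliography}{BDDM22}

\bibitem[AB08]{AB08} P.~Abramenko and K.~S.~Brown, \emph{Buildings: theory and applications}, Grad. Texts in Math. 248, Springer, 2008.

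\bibitem[BBT24]{BBT24} B.~Bakker, Y.~Brunebarbe and J.~Tsimerman, \emph{The linear Shafarevich conjecture for quasiprojective varieties and algebraicity of Shafarevich morphisms}, arXiv:2408.16441.

\bibitem[BDDM22]{BDDM22} D.~Brotbek, G.~Daskalopoulos, Y.~Deng and C.~Mese, \emph{Pluriharmonic maps into Euclidean buildings and symmetric differentials}, arXiv:2206.11835.

\bibitem[BDM24]{BDM24} C.~Breiner, B.~K.~Dees and C.~Mese, \emph{Harmonic maps into Euclidean buildings and non-Archimedean superrigidity}, arXiv:2408.02783.

\bibitem[BH99]{BH99} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[BT72]{BT72} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972), 5--251.

\bibitem[CL10]{CL10} P.-E.~Caprace and A.~Lytchak, \emph{At infinity of finite-dimensional CAT(0) spaces}, Math. Ann. 346 (2010), 1--21.

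\bibitem[Cor88]{Cor88} K.~Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. 28 (1988), 361--382.

\bibitem[DaM21]{DaM21} G.~Daskalopoulos and C.~Mese, \emph{Infinite energy maps and rigidity}, arXiv:2112.13961.

\bibitem[DaM24]{DaM24} G.~Daskalopoulos and C.~Mese, \emph{Infinite energy harmonic maps from quasi-compact K\"ahler surfaces}, Adv. Nonlinear Stud. 24 (2024), 103--140.

\bibitem[DeM24]{DeM24} Y.~Deng and C.~Mese, \emph{Existence and unicity of pluriharmonic maps to Euclidean buildings and applications}, arXiv:2410.07871.

\bibitem[Eys04]{Eys04} P.~Eyssidieux, \emph{Sur la convexit\'e holomorphe des rev\^etements lin\'eaires r\'eductifs d'une vari\'et\'e projective alg\'ebrique complexe}, Invent. Math. 156 (2004), 503--564.

\bibitem[GS92]{GS92} M.~Gromov and R.~Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES 76 (1992), 165--246.

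\bibitem[JL26]{JL26} T.~Jiang and J.~Li, \emph{Parabolic Bogomolov--Gieseker inequality and pluriharmonic metrics on regular parabolic Higgs sheaves over compact K\"ahler manifolds}, arXiv:2608.23787.

\bibitem[JZ97]{JZ97} J.~Jost and K.~Zuo, \emph{Harmonic maps of infinite energy and rigidity results for archimedean and nonarchimedean representations of fundamental groups of quasiprojective varieties}, J. Differential Geom. 47 (1997), 469--503.

\bibitem[KL97]{KL97} B.~Kleiner and B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES 86 (1997), 115--197.

\bibitem[KS93]{KS93} N.~J.~Korevaar and R.~M.~Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993), 561--659.

\bibitem[Moc07]{Moc07} T.~Mochizuki, \emph{Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules II}, Mem. Amer. Math. Soc. 185 (2007), no.~870; see also arXiv:math/0402122.

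\bibitem[Par00]{Par00} A.~Parreau, \emph{Immeubles affines: construction par les normes et \'etude des isom\'etries}, Contemp. Math. 262 (2000), 263--302.

\bibitem[Sam86]{Sam86} J.~H.~Sampson, \emph{Applications of harmonic maps to K\"ahler geometry}, Contemp. Math. 49 (1986), 125--134.

\bibitem[Shi68]{Shi68} B.~Shiffman, \emph{On the removal of singularities of analytic sets}, Michigan Math. J. 15 (1968), 111--120.

\bibitem[Siu80]{Siu80} Y.-T.~Siu, \emph{The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. (2) 112 (1980), 73--111.

\bibitem[Str11]{Str11} K.~Struyve, \emph{(Non)-completeness of $\bR$-buildings and fixed point theorems}, Groups Geom. Dyn. 5 (2011), 177--188.

\bibitem[Stu03]{Stu03} K.-T.~Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003), 357--390.

\end{thebibliography}

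\end{document}
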